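\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bT{\mathbb{T}}
\def\bZ{\mathbb{Z}}
\def\bQ{\mathbb{Q}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\eps{\varepsilon}

\title[Non-uniqueness of $u$-Gibbs states]{Non-uniqueness of $u$-Gibbs states and of measures of maximal unstable entropy for Anosov diffeomorphisms of the $3$-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

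\begin{document}

\begin{abstract}
We prove that for every $r<2$ there is a $C^r$ Anosov diffeomorphism of $\bT^3$ with expanding center which has infinitely many ergodic $u$-Gibbs states. They have full support and maximal unstable entropy, and none of them is SRB. Hence the rigidity of $u$-Gibbs states, known near linear maps in class $C^2$, fails in every lower H\"older class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A partially hyperbolic diffeomorphism $f$, with splitting $E^s\oplus E^c\oplus E^u$, produces part of its entropy along the strong unstable foliation $\cF^u$. This part is recorded by the unstable entropies $h^u(f)$ and $h^u_\mu(f)$ of \cite{HHW17,Yan21}, which obey the variational principle
\begin{equation}\label{e-vp}
h^u(f)=\sup\{h^u_\mu(f):\mu \text{ is an $f$-invariant probability}\}.
\end{equation}
The stable entropy is $h^s(f)=h^u(f^{-1})$. A measure that attains the supremum in \eqref{e-vp} is a \emph{measure of maximal unstable entropy} (for short, $u$-MME).

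A second family of measures attached to $\cF^u$ consists of the \emph{$u$-Gibbs states}, the invariant probabilities whose conditional measures on strong unstable leaves are absolutely continuous. They were introduced by Pesin and Sinai \cite{PS82}. They exist as soon as $f$ is $C^{1+}$, that is, $C^r$ for some $r>1$, and they include all physical measures. When there is only one, it describes the statistics of Lebesgue almost every point of every strong unstable leaf.

If $f$ is a transitive Anosov diffeomorphism and $E^u$ is its whole unstable bundle, both kinds of measure are unique \cite{Bow75}, and $\cF^u$ is uniquely ergodic by a theorem of Bowen and Marcus \cite{BM77}. The first case beyond this theory is that of the perturbations of an automorphism $A\in SL(3,\bZ)$ of $\bT^3$ with eigenvalues
\begin{equation}\label{e-eigen}
0<\lambda_s<1<\lambda_c<\lambda_u .
\end{equation}
These maps are Anosov, but $\cF^u$ is a proper subfoliation of the unstable foliation. On numerical evidence, Gogolev, Maimon and Kolmogorov \cite{GMK19} conjectured that for sufficiently regular perturbations the SRB measure is the only $u$-Gibbs state.

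The later results point the same way. For $C^\infty$ systems, Katz \cite{Kat23} deduced the SRB property from a quantitative non-integrability condition, and Eskin, Potrie and Zhang \cite{EPZ23} described when this condition fails. Alvarez, Leguil, Obata and Santiago \cite{ALOS22} proved that if $f$ is $C^2$ and $C^1$-close to $A$, then either $E^s$ and $E^u$ are jointly integrable or every fully supported ergodic $u$-Gibbs state is SRB. Avila, Crovisier and Wilkinson \cite{ACW25} gave a criterion for the minimality of $\cF^u$ in class $C^{1+}$. They also announced, as joint work with Eskin, Potrie and Zhang, that for these Anosov maps $\cF^u$ is always minimal and the $u$-Gibbs state is unique in the absence of joint integrability. As for $u$-MME, Humbert \cite{Hum26} characterized them by their conditional measures; see also \cite{BSYY26}.

This leaves open whether the rigidity holds in class $C^{1+}$, where $u$-Gibbs states and SRB measures are naturally defined. To our knowledge, it was also unknown whether a perturbation of $A$, of any regularity, can have two $u$-MME, or a strong unstable foliation that is not uniquely ergodic.

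We answer these questions with an arithmetic construction. A gap between the stable and unstable entropies appears in it, and also in the work of Mongez and Pacifico \cite{MP23}, who showed that such a gap can absorb the oscillation of a potential, and deduced the robust uniqueness of equilibrium states; see also \cite{MP24,MPP25}. They observed that the gap is present for all derived from Anosov diffeomorphisms. For $A$ itself,
\[
h^u(A)=\log\lambda_u,\qquad h^s(A)=\log\lambda_u+\log\lambda_c<2h^u(A).
\]
Our construction uses a function of arithmetic origin, whose mean value is placed strictly between the two entropies. This gives the following result.

\begin{main}\label{t-main}
Let $A\in SL(3,\bZ)$ satisfy \eqref{e-eigen}, and let
\[
1<r<2\,h^u(A)/h^s(A).
\]
Every $C^r$ neighborhood of $A$ contains an Anosov diffeomorphism $f$ with infinitely many ergodic measures $\mu_1,\mu_2,\dots$ such that:
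\begin{enumerate}
\item each $\mu_j$ is a $u$-Gibbs state and a $u$-MME;
\item each $\mu_j$ has full support and entropy $h_{\mu_j}(f)=\log\lambda_u$, and is not SRB;
\item all the $\mu_j$ are invariant under one continuous flow whose orbits are the leaves of $\cF^u$, so that $\cF^u$ is not uniquely ergodic.
\end{enumerate}
The bundles $E^s$ and $E^u$ of $f$ are not jointly integrable.
\end{main}

\begin{maincor}\label{c-main}
For every $1<r<2$ there is an automorphism $A$ for which the conclusion of Theorem \ref{t-main} holds. In particular, the hypothesis $C^2$ in \cite{ALOS22} cannot be replaced by $C^r$ for any $r<2$.
\end{maincor}

We first build a H\"older homeomorphism which, at almost every point, acts on the center coordinate by an affine map whose coefficients are cubic integers. It then permutes a countable family of planes, up to a null set. Thanks to the entropy gap, both Galois conjugates of the slope can be made contracting on average, and orbits keep returning to finitely many of these planes. This is the mechanism by which Pisot numbers give singular Bernoulli convolutions \cite{Erd39,Gar63} and singular measures for fat baker's maps \cite{AY84}.

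We then conjugate this homeomorphism to a $C^r$ diffeomorphism. The two constructions are carried out together, by adding fast oscillations in the manner of Nash \cite{Nas54} and by successive conjugations in the manner of Anosov and Katok \cite{AK70}. The proof that the supports are full adapts an idea of \cite{ACW25}.

\subsubsection*{Organization of the paper}
Section \ref{s-prelim} fixes the notation and collects the facts we need about $A$ and about unstable entropy. In Section \ref{s-gap} we turn the inequality $h^s(A)-h^u(A)>0$ into a criterion for the existence of infinitely many $u$-Gibbs states. In Section \ref{s-proof} we construct maps that meet the criterion and prove Theorem \ref{t-main}. Section \ref{s-examples} contains the examples behind Corollary \ref{c-main}.

\section{Preliminaries}\label{s-prelim}

Throughout, $A$ and $r$ are as in Theorem \ref{t-main}. Put $\chi_s=-\log\lambda_s$, $\chi_c=\log\lambda_c$ and $\chi_u=\log\lambda_u$, so that $\chi_s=\chi_c+\chi_u$ and $r\chi_s<2\chi_u$. We fix a number $\theta$ and a positive integer $d$ with
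\begin{equation}\label{e-constants}
r/2<\theta<1,\qquad \lambda_u^\theta>\lambda_c,\qquad 4/d<1-\chi_u/\chi_s .
\end{equation}

\subsection{The arithmetic of $A$}

The characteristic polynomial of $A$ is irreducible over $\bQ$, since $\pm1$ are not roots. So $A$ has no proper nonzero rational invariant subspace. Hence each coordinate in an eigenbasis is injective on rational vectors, and each eigendirection generates a minimal, uniquely ergodic linear flow on $\bT^3$.

Choose eigenvectors $e_s,e_c,e_u$ whose sum is an integer vector. We write points in this basis as $x=(x_s,x_c,x_u)=(s,c,u)$, and use the maximum norm and its closed balls $B(x,\delta)$. Let $\Gamma$ be the integer lattice in these coordinates. Functions on $\bT^3=\bR^3/\Gamma$ are viewed as periodic functions on $\bR^3$.

Let $\cO=\bZ[A]$. A matrix $B\in\cO$ preserves $\Gamma$ and is diagonal, with entries $B_s,B_c,B_u$. We identify it with the vector $B(1,1,1)=(B_s,B_c,B_u)$. This makes $\cO$ a sublattice of rank three of $\Gamma$.

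\begin{lemma}\label{l-lattice}
There is $C_0\geq1$ such that, for all $y\in\bR$ and $\delta,\delta'>0$, some $B\in A+2\cO$ satisfies
\[
|B_c-y|\le\delta,\qquad |B_u|\le\delta',\qquad |B_s|\le C_0/(\delta\delta').
\]
\end{lemma}

\begin{proof}
If $B\in\cO$ is nonzero, then $B_sB_cB_u=\det B$ is a nonzero integer. Let $D$ be a positive diagonal matrix of determinant one. The lattice $D\cO$ has fixed covolume and no nonzero vector of norm less than $1$. By Minkowski's second theorem it contains three independent vectors whose norms are bounded independently of $D$. So every cube of a certain fixed size meets every translate of $2D\cO$. It remains to choose $D$ sending the box in the statement to a cube.
\end{proof}

\subsection{Norms}

We denote by $\|\cdot\|_t$ the $C^t$ norm on $\bR^3$, a H\"older norm if $t$ is not an integer. We use the interpolation inequality
\[
\|v\|_t\le C\|v\|_0^{1-t/n}\|v\|_n^{t/n},\qquad 0\le t\le n .
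\]
We also set $|v|_*=\|v\|_\theta+\|\partial_cv\|_0$.

\subsection{Perturbations along the center}

For periodic functions $\psi$ and $v$, let
\[
f_\psi(x)=Ax+\psi(x)e_c,\qquad H_v(x)=x+v(x)e_c .
\]
They are homeomorphisms when $|\psi|_*,|v|_*<1$. A \emph{center line} is a line parallel to $e_c$.

Suppose that $\|\psi\|_1$ is small and put $f=f_\psi$. Then $f$ is Anosov and partially hyperbolic. Its center leaves are the center lines, along which its derivative is
\[
J=\lambda_c+\partial_c\psi .
\]
Its unstable manifolds are the planes $s=\text{const}$. Inside these planes, the leaves of $\cF^u$ are graphs over the $u$-axis with slope $O(\|\psi\|_1)$. Let $\varphi_t$ be the continuous flow that moves points along $\cF^u$ and adds $t$ to the coordinate $u$. Then
\begin{equation}\label{e-commute}
f\circ\varphi_t=\varphi_{\lambda_ut}\circ f .
\end{equation}

The map $\Pi=H_w$, with $w=\sum_{k\ge0}\lambda_c^{-k-1}\psi\circ f^k$, satisfies $\Pi\circ f=A\circ\Pi$. It preserves each center line, and it is injective there because $f$ expands center lines and $w$ is bounded. Thus $\Pi$ is a conjugacy.

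\subsection{Unstable entropy and $u$-Gibbs states}

By \cite{HHW17}, $h^u(f)$ is the growth rate of the volume of strong unstable disks. Moreover $h^u_\mu(f)=H_\mu(f^{-1}\xi\mid\xi)$ for ergodic $\mu$, where $\xi$ is an increasing partition subordinate to $\cF^u$ as in \cite{LS82}. For a $u$-Gibbs state, this entropy is the integral of the logarithm of the Jacobian along $\cF^u$ \cite{LS82}.

\begin{lemma}\label{l-ustate}
Let $f=f_\psi$ with $\|\psi\|_r$ small, and let $\mu$ be a probability invariant under $f$ and $\varphi$. Then almost every $f$-ergodic component of $\mu$ is $\varphi$-invariant, is a $u$-Gibbs state and is a $u$-MME. Moreover $h^u(f)=\chi_u$.
\end{lemma}

\begin{proof}
If $g\in L^2(\mu)$ is $f$-invariant, then \eqref{e-commute} gives
\[
\|g\circ\varphi_t-g\|_{L^2}=\|g\circ\varphi_{t\lambda_u^{-n}}-g\|_{L^2}\longrightarrow0
\]
(this is Mautner's argument). So $\varphi_t$ acts trivially on the $\sigma$-algebra of $f$-invariant sets, and it preserves almost every ergodic component. This holds for all rational $t$ at once, and then for all $t$ by continuity.

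The conditional measures of a $\varphi$-invariant measure on the leaves are multiples of $du$. This measure is comparable to length, and $f$ multiplies it by $\lambda_u$. The other assertions follow from the facts recalled above.
\end{proof}

To compute the entropy of our measures we use a result of Viana and Yang.

\begin{theorem}[{\cite[Propositions 2.7 and 2.8]{VY17}}]\label{t-VY}
If an ergodic measure of $A$ has entropy larger than $\chi_u$, then every set of full measure meets some center leaf in an uncountable set.
\end{theorem}

\section{Consequences of $h^s(A)-h^u(A)>0$}\label{s-gap}

\subsection{A criterion for non-uniqueness}

\begin{definition}
A curve $t\mapsto(s_0,\beta(t),t)$ is \emph{admissible} if $|\beta(t)-\beta(t')|\le|t-t'|^\theta$ whenever $|t-t'|\le1$. It is \emph{horizontal} if $\beta$ is constant.

A function $\Psi$ is \emph{arithmetic} on a set $X\subset\bR^3$, with data $(B,q)$, if
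\[
\lambda_cc+\Psi(s,c,u)=B_c\,c+q_c\quad\text{on }X,
\]
where $B\in A+2\cO$, $|B_u|\le\lambda_u$ and $q\in\Gamma$. The \emph{height} of the data is $\max\{|B|,|q|\}$.
\end{definition}

For $j\ge1$, let $\Gamma_j=2^{-j}\Gamma\setminus2^{1-j}\Gamma$ and
\[
\cS_j=\{x\in\bR^3: x_c=p_c\text{ for some }p\in\Gamma_j\}.
\]
The vector $p$ is unique, and we call it the \emph{label} of $x$. The sets $\cS_j$ are periodic and pairwise disjoint, and they meet each center line in a countable set.

We place a number $\chi$ in the middle of the entropy gap:
\begin{equation}\label{e-gap}
\tau=\frac{h^s(A)-h^u(A)}{10}>0,\qquad \chi=\chi_u+5\tau=\chi_s-5\tau .
\end{equation}
Fix $\eta\in(0,1/4)$ with $(1-\eta)^3\chi\ge\chi-\tau$ and $(1+2\eta)^4\chi\le\chi+\tau$. Fix a bounded Borel fundamental domain $\cD$ of $\Gamma$ whose interior contains a cube $U=[-2b,2b]^3$, and identify $\bT^3$ with $\cD$. Given a large integer $T$, let
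\[
V=(-b,b)^2\times(-b',b'),\qquad V^+=(1+\eta)\overline V,
\]
where $b'$ is chosen so that $V$ has Haar measure $\chi/T$.

\begin{proposition}\label{p-criterion}
Suppose that for every large $T$ we are given periodic functions $\Psi,v,\psi$, a number $Z\geq1$ and a Borel function $\zeta:\cD\to[0,\infty]$ with the following properties.
\begin{enumerate}
\item[(H1)] $H_v\circ f_\Psi=f_\psi\circ H_v$, and $|\Psi|_*+|v|_*+\|\psi\|_r\to0$ as $T\to\infty$.
\item[(H2)] $T^{-1}\log Z\to1$. If $\zeta(x)<\infty$, then $\Psi$ is arithmetic at $x$, with data $(B,q)$ of height at most $Ze^{\zeta(x)}$. These data satisfy $|B_u|\le e^{-T}$ if $x\in V$, and $B=A$ if $x\notin V^+$.
\item[(H3)] The mean value of $\zeta$ along any admissible curve, over an interval of length at least $1$, is at most $\tau/4$.
\end{enumerate}
Then, for $T$ large and every $j\ge1$, the map $f_\psi$ has an ergodic measure $\mu_j$ which is $\varphi$-invariant and satisfies $\mu_j(H_v(\cS_j))=1$.
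\end{proposition}

In the rest of this section we assume these hypotheses, take $T$ large, and write
\[
F=f_\Psi,\qquad \Phi_t=H_v^{-1}\circ\varphi_t\circ H_v .
\]
Note that $F\circ\Phi_t=\Phi_{\lambda_ut}\circ F$.

\subsection{Iterating horizontal segments}

\begin{lemma}\label{l-curves}
The map $F$ sends admissible curves to admissible curves, and the orbits of $\Phi$ are admissible. If $\gamma:[0,1]\to\bR^3$ is horizontal, then every accumulation point of
\[
\nu_n=\frac1n\sum_{i=0}^{n-1}(F^i\circ\gamma)_*\,dt
\]
is invariant under $F$ and $\Phi$.
\end{lemma}

\begin{proof}
The image of the graph of $\beta$ is the graph of $\tilde\beta$, where
\[
\tilde\beta(\lambda_ut)=\lambda_c\beta(t)+\Psi(s_0,\beta(t),t).
\]
It is admissible because $\lambda_c+|\Psi|_*<\lambda_u^\theta$. If the graph of $\beta$ is an orbit of $\Phi$, then $\beta(t)+v(s_0,\beta(t),t)$ has slope $O(\|\psi\|_1)$. Therefore
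\begin{equation}\label{e-orbits}
|\beta(t)-\beta(t')|\le C(\|\psi\|_1+|v|_*)\,|t-t'|^\theta\quad\text{for }|t-t'|\le1,
\end{equation}
and the orbit is admissible.

Extend $\gamma$ to a horizontal line and fix $t'$. The points $\Phi_{t'\lambda_u^{-i}}\gamma(t)$ and $\gamma(t+t'\lambda_u^{-i})$ lie on one center line, at distance $O(\lambda_u^{-i\theta})$. Hence
\[
|\Phi_{t'}F^i\gamma(t)-F^i\gamma(t+t'\lambda_u^{-i})|\le C(\lambda_c+|\Psi|_*)^i\lambda_u^{-i\theta}\longrightarrow0
\]
uniformly in $t$. This gives the invariance under $\Phi$. The invariance under $F$ is clear.
\end{proof}

\subsection{The conjugate slopes contract on average}

Consider the bounded upper semicontinuous functions on $\bT^3$
\[
g_u=\chi_u-T\,\mathbf 1_V,\qquad g_s=-\chi_s+(\chi_s+\log Z)\,\mathbf 1_{V^+}.
\]
By (H2), the data at a point $x$ with $\zeta(x)<\infty$ satisfy
\begin{equation}\label{e-slopes}
|B_\sigma|\le e^{g_\sigma(x)+\zeta(x)},\qquad\sigma=s,u .
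\end{equation}
The next lemma is the place where the entropy gap is used.

\begin{lemma}\label{l-negative}
Every $\Phi$-invariant probability $\nu$ satisfies $\int g_\sigma\,d\nu\le-3\tau$ for $\sigma=s,u$.
\end{lemma}

\begin{proof}
For $a<2b$, let $\Sigma_a=[-a,a]^2\times\{0\}$. The linear flow along $e_u$ is uniquely ergodic. So a horizontal segment of length $L$ crosses $\Sigma_a+\Gamma$ a number of times equal to $(1+o(1))\,4a^2L/\operatorname{vol}(\cD)$, uniformly as $L\to\infty$. We use this for $a_-=(1-\eta)b$ and $a_+=(1+2\eta)b$, and fix $L$ large, independently of $T$.

By \eqref{e-orbits}, for large $T$ every orbit segment of $\Phi$ of duration $L$ stays within $\eta b/2$ of a horizontal segment. Apart from a bounded number of exceptions at the ends, each crossing of $\Sigma_{a_-}+\Gamma$ by the horizontal segment gives a visit of the orbit to $V$, of duration $2b'$. In the same way, each translate of $V^+$ met by the orbit gives a crossing of $\Sigma_{a_+}+\Gamma$, and the orbit spends time at most $2(1+\eta)b'$ in it. Integrating over the initial point, we get
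\[
T\nu(V)\ge(1-\eta)^3\chi\ge\chi-\tau,\qquad T\nu(V^+)\le(1+2\eta)^4\chi\le\chi+\tau .
\]
By \eqref{e-gap} and (H2), $\int g_u\,d\nu\le-4\tau$ and $\int g_s\,d\nu\le-4\tau+o(1)$ as $T\to\infty$.
\end{proof}

\subsection{Recurrence of the labels}

From now on $T$ is fixed, and constants may depend on it.

\begin{lemma}\label{l-recurrence}
Let $\gamma:[0,1]\to\cS_j$ be horizontal, and let $\nu$ be an accumulation point of the measures $\nu_n$ of Lemma \ref{l-curves}. Then $\nu(\cS_j)\ge1/2$.
\end{lemma}

\begin{proof}
Let $x_i=x_i(t)\in\cD$ represent $F^i\gamma(t)$. By Lemma \ref{l-curves} and (H3), we have $\int\zeta\,d\nu_n\le\tau/4$ for all $n$. In particular, for almost every $t$, $\Psi$ is arithmetic at all the points $x_i$.

Suppose that $x_i$ has label $p_i\in\Gamma_j$ and data $(B,q)$. We have $x_{i+1}=F(x_i)-z$, with $z$ in a fixed finite subset of $\Gamma$. So the center coordinate of $x_{i+1}$ is that of
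\[
p_{i+1}=Bp_i+q-z .
\]
Since $B\equiv A$ modulo $2$, the matrix $B$ is invertible on $\Gamma/2\Gamma$, and so $p_{i+1}\in\Gamma_j$. Thus all the $x_i$ lie in $\cS_j$. The coordinate $p_{i,c}$ and the first label $p_0$ are bounded. For $\sigma=s,u$, (H2) and \eqref{e-slopes} give
\[
|p_{i+1,\sigma}|\le e^{(g_\sigma+\zeta)(x_i)}(|p_{i,\sigma}|+C),
\]
and therefore
\begin{equation}\label{e-labels}
|p_{k,\sigma}|\le C\sum_{l=0}^{k-1}\exp\sum_{i=l}^{k-1}(g_\sigma+\zeta)(x_i).
\end{equation}

By Lemmas \ref{l-curves}, \ref{l-ustate} and \ref{l-negative}, the Birkhoff averages of $g_\sigma$ converge $\nu$-almost everywhere to a limit at most $-3\tau$. So we can fix $m$ such that the functions
\[
G_\sigma=\max\Big\{0,\ 2\tau+\frac1m\sum_{i=0}^{m-1}g_\sigma\circ F^i\Big\}
\]
satisfy $\int G_\sigma\,d\nu<\tau/8$. They are bounded and upper semicontinuous. Hence $G=G_s+G_u+\zeta$ satisfies $\int G\,d\nu_n\le\tau/2$ for all large $n$ in the subsequence that defines $\nu$.

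Call $k\in\{1,\dots,n\}$ \emph{good} for $t$ if $\sum_{i=l}^{k-1}G(x_i)\le\tau(k-l)$ for all $0\le l<k$. Starting from the largest one, we can cover the other times by disjoint intervals $(l,k]$ for which this inequality fails. Their number is thus at most $\tau^{-1}\sum_{i<n}G(x_i)$. So, on average over $t$, at least half of the times are good.

If $k$ is good, then for all $l<k$,
\[
\sum_{i=l}^{k-1}(g_\sigma+\zeta)(x_i)\le2m\sup|g_\sigma|+\sum_{i=l}^{k-1}\big(G(x_i)-2\tau\big)\le C-\tau(k-l).
\]
By \eqref{e-labels}, $p_k$ then belongs to a finite subset of $\Gamma_j$ that does not depend on $k$, $n$ or $t$. So $x_k$ belongs to a fixed compact subset of $\cS_j$. Passing to the limit, this compact set has $\nu$-measure at least $1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-criterion}]
By Lemmas \ref{l-recurrence} and \ref{l-ustate}, $F$ has an ergodic, $\Phi$-invariant measure $\nu'$ with $\nu'(\cS_j)>0$. The orbits of $\Phi$ are admissible, so $\zeta$ is finite $\nu'$-almost everywhere by (H3). As we have just seen, $F$ maps $\cS_j\cap\{\zeta<\infty\}$ into $\cS_j$. By ergodicity $\nu'(\cS_j)=1$, and we take $\mu_j=(H_v)_*\nu'$.
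\end{proof}

\section{Proof of Theorem \ref{t-main}}\label{s-proof}

A \emph{triple} $(\Psi,v,\psi)$ consists of three periodic $C^\infty$ functions with $H_v\circ f_\Psi=f_\psi\circ H_v$. We measure triples, and their differences, by
\[
\|(\Psi,v,\psi)\|=|\Psi|_*+|v|_*+\|\psi\|_r .
\]
The functions required by Proposition \ref{p-criterion} will be a limit of triples.

\subsection{Removing fast oscillations}

A perturbation of amplitude $\rho$ and wavelength $\rho$ is not small in $C^1$. We show that it becomes small in $C^r$ after a conjugation, provided that it oscillates in only one of the variables $s$ and $u$.

\begin{lemma}\label{l-smoothing}
There are $\eps\in(0,1/2)$, $\kappa>0$ and $C_1\ge1$ with the following property. Let $K\ge2$, let $m\ge C_1\log K$ be an integer, and put $\rho=(\lambda_s/\lambda_u)^m$. Let $(\Psi,v,\psi)$ be a triple of norm at most $\eps$, with $\|\Psi\|_{d+1},\|v\|_{d+1}\le K$. Let $\Delta^s,\Delta^u$ be periodic $C^\infty$ functions such that
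\begin{equation}\label{e-types}
|\partial_s^i\partial_c^j\partial_u^k\Delta^s|\le K\rho^{1-i},\qquad
|\partial_s^i\partial_c^j\partial_u^k\Delta^u|\le K\rho^{1-k}
\end{equation}
for $i+j+k\le d+1$. Then there is a triple $(\Psi',v',\psi')$ with $\Psi'=\Psi+\Delta^s+\Delta^u$ and
\[
\|(\Psi',v',\psi')-(\Psi,v,\psi)\|\le\rho^\kappa,\qquad
\|\Psi'\|_{d+1},\|v'\|_{d+1}\le\rho^{-d-2}.
\]
\end{lemma}

\begin{proof}
In this proof, $X\lesssim Y$ and $X=O(Y)$ mean that
\[
|X|\le(Km)^Ce^{C\eps m}\,Y,
\]
where $C$ depends only on $A,r,\theta,d$. Taking $\eps$ small and $C_1$ large, we can make this factor less than $\rho^{-\kappa}$ for any prescribed $\kappa>0$. So it suffices to bound the difference of the triples, in the sense of $\lesssim$, by a fixed positive power of $\rho$, and the two $C^{d+1}$ norms by $\rho^{-d-1}$.

Put $F=f_\Psi$, $H=H_v$, $f=f_\psi$ and
\[
\delta=\lambda_c^m\rho=e^{-2m\chi_u}.
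\]
The derivatives of $F^{\pm1}$, $H^{\pm1}$ and $f^{\pm1}$ of orders $1$ to $d+1$ are $O(1)$.

\smallskip\noindent\emph{Step 1: the perturbation seen from $f$.}
Let $\tilde f=H\circ f_{\Psi'}\circ H^{-1}$. By Taylor's formula, with $y=f(x)$,
\begin{equation}\label{e-tilde}
\tilde f(x)=y+\big(P^s(y)+P^u(y)+O(\rho^2)\big)e_c,
\end{equation}
where $P^\sigma=\big[(1+\partial_cv)\cdot(\Delta^\sigma\circ F^{-1})\big]\circ H^{-1}$. The maps $F^{-1}$ and $H^{-1}$ act on the coordinates $s$ and $u$ by constant factors. Hence $P^s$ and $P^u$ satisfy \eqref{e-types} up to order $d$, with $O(1)$ in place of $K$.

\smallskip\noindent\emph{Step 2: transporting the perturbation.}
Let $\cL P=(JP)\circ f^{-1}$, which is the action of $f$ on the vector field $Pe_c$. We claim that, for $0\le j\le m$ and $0\le n\le d$,
\begin{equation}\label{e-transport}
\|\cL^jP^u\|_n\lesssim\lambda_c^j\rho\,(\lambda_u^j\rho)^{-n},\qquad
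\|\cL^{-j}P^s\|_n\lesssim\lambda_c^{-j}\rho\,(\lambda_s^{-j}\rho)^{-n}.
\end{equation}

We have $\|Df^{-1}\|\le\lambda_s^{-1}e^{C\eps}$ and $|\log J-\chi_c|\le C\eps$. By the chain rule, $D^nf^{-j-1}$ is the sum of $Df^{-1}\cdot D^nf^{-j}$ and of products of one derivative of $f^{-1}$ with lower derivatives of $f^{-j}$, of total order $n$. Induction on $n$ gives $\|D^nf^{-j}\|\lesssim\lambda_s^{-jn}$ for $n\geq1$. Now
\[
\cL^jP^u=(P^u\circ f^{-j})\cdot\exp\sum_{i=1}^j\log J\circ f^{-i},
\]
and the second factor has $C^n$ norm $O(\lambda_c^j\lambda_s^{-jn})$.

For the first factor, write $P^u(s,c,u)=\rho\,\hat P(s,c,u/\rho)$, with $\|\hat P\|_d\lesssim1$. After composition with $f^{-j}$, the third argument of $\hat P$ is the linear function $u/(\lambda_u^j\rho)$. Moreover $\lambda_s^{-j}\le(\lambda_u^j\rho)^{-1}$ because $j\le m$. So the first factor has $C^n$ norm $O(\rho(\lambda_u^j\rho)^{-n})$. This proves the first estimate in \eqref{e-transport}. The second is proved in the same way, using $\|D^nf^j\|\lesssim\lambda_u^{jn}$ and $\lambda_u^j\le(\lambda_s^{-j}\rho)^{-1}$.

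Define
\[
w_0=\sum_{j=1}^m\cL^{-j}P^s-\sum_{j=0}^{m-1}\cL^jP^u,\qquad R=\cL^mP^u+\cL^{-m}P^s .
\]
The sums telescope, and
\begin{equation}\label{e-cohomology}
P^s+P^u+w_0=\cL w_0+R .
\end{equation}
Since $\lambda_u^m\rho=\lambda_s^m$ and $\lambda_s^{-m}\rho=\lambda_u^{-m}\geq\lambda_s^m$, \eqref{e-transport} and interpolation give
\begin{equation}\label{e-R}
\|R\circ f\|_r\lesssim\delta\lambda_s^{-mr}=e^{-m(2\chi_u-r\chi_s)}.
\end{equation}
This is a positive power of $\rho$, by the hypothesis on $r$.

Direct differentiation shows that $\|\partial_c\cL^{\pm1}P\|_0\le\|\partial_cP\|_0+K^C\|P\|_0$ for every $P$. Together with \eqref{e-transport}, this gives, for $W=w_0$ and for $W=R$,
\begin{equation}\label{e-w}
\|W\|_0+\|\partial_cW\|_0\lesssim\delta,\qquad \|W\|_n\lesssim\rho^{1-n}\quad(1\le n\le d).
\end{equation}

Let $w$ be the convolution of $w_0$ with a standard mollifier of width $\rho^2$. It also satisfies \eqref{e-w}, and in addition $\|w-w_0\|_0\lesssim\rho^2$ and $\|w\|_{d+1}\lesssim\rho^{-d-1}$. In particular $|\partial_cw|\le1/2$, so $H_w$ is a diffeomorphism. We define the new triple by
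\[
H_{v'}=H_w\circ H,\qquad f_{\psi'}=H_w\circ\tilde f\circ H_w^{-1}.
\]
Then $v'-v=w\circ H$. By interpolation, $|v'-v|_*+|\Psi'-\Psi|_*\lesssim\delta^{1-\theta}$. The required $C^{d+1}$ bounds follow from the bound on $\|w\|_{d+1}$ and from \eqref{e-types}.

\smallskip\noindent\emph{Step 3: the nonlinear error.}
By \eqref{e-R}, it remains to estimate $E=\psi'-\psi-R\circ f$. With $y=f(x)$, \eqref{e-tilde} and \eqref{e-w} give
\begin{align*}
H_w\circ\tilde f(x)&=y+\big((P^s+P^u+w_0)(y)+O(\delta^2)\big)e_c,\\
H_R\circ f\circ H_w(x)&=y+\big((\cL w_0+R)(y)+O(\delta^2)\big)e_c .
\end{align*}
The difference of the left-hand sides is $E(H_w(x))e_c$. So \eqref{e-cohomology} yields $\|E\|_0\lesssim\delta^2$.

The maps $H^{\pm1}$, $f$, $f_{\Psi'}$, $H_w$ and $H_R$ all satisfy $\|D^ng\|\lesssim\rho^{1-n}$ for $1\le n\le d$. This says that $x\mapsto\rho^{-1}g(\rho x)$ has derivatives $O(1)$. The property therefore passes to compositions, and also to $H_w^{-1}$, since $\det DH_w\ge1/2$. Hence $\|E\|_d\lesssim\rho^{-d}$. Interpolating,
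\[
\|E\|_r\lesssim\delta^{2-4/d}\rho^{-r}
=\exp\Big(-m\big[2\chi_u(2-4/d)-r(\chi_s+\chi_u)\big]\Big).
\]
The bracket is positive, because \eqref{e-constants} gives
\[
r(\chi_s+\chi_u)<2\chi_u(1+\chi_u/\chi_s)<2\chi_u(2-4/d).\qedhere
\]
\end{proof}

\subsection{Making the map arithmetic}

In this subsection and the next, the functions $\Psi$ are supported in $U$, and the word arithmetic refers to these compactly supported functions. Inside a triple, they stand for their periodic extensions. The two agree on $\cD$.

\begin{lemma}\label{l-step}
There are an integer $N\ge2$ and a constant $C_2$ such that the following holds for every large integer $M$ and every $Y\ge\lambda_u$. Let $(\Psi,v,\psi)$ be a triple of norm at most $\eps/2$, with $\|\Psi\|_{d+1},\|v\|_{d+1}\le M$ and $\Psi$ supported in $V^+$. Then there are a triple $(\Psi',v',\psi')$, with $\Psi'$ supported in $U$, and a Borel set $\cC\subset\bR^3$ such that:
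\begin{enumerate}
\item[(a)] $\|(\Psi',v',\psi')-(\Psi,v,\psi)\|\le1/M$ and $\|\Psi'\|_{d+1},\|v'\|_{d+1}\le M^N$;
\item[(b)] if $\Psi$ is arithmetic of height at most $Y$ on $B(x,M^{-2})$, then $\Psi'(x)=\Psi(x)$;
\item[(c)] if $x\in\cC$, then $\Psi'$ is arithmetic of height at most $\max\{Y,M^N\}$ on $B(x,M^{-N})$;
\item[(d)] in a unit interval of parameters, an admissible curve spends time at most $C_2/M$ outside $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use three scales,
\[
\ell=M^{-a},\qquad \ell'=M^{-1}(\ell/M)^{1/\theta},\qquad \rho=(\lambda_s/\lambda_u)^m\ \text{ with }\ m=\lceil a'\log M\rceil .
\]
The constants $a\geq2$, $a'$ and $N$ will be chosen large, in this order and independently of $M$. In particular $\rho\le\ell'\le\ell\le M^{-2}$.

\smallskip\noindent\emph{The cells.}
On the slab $i\ell'\le u<(i+1)\ell'$, $i\in\bZ$, define the phases
\[
t_1=\frac u{\ell'},\quad t_2=\frac s\ell-\frac iM,\quad t_3=\frac c\ell-\frac iM,\quad
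t_4=\frac s\rho-\frac iM,\quad t_5=\frac u\rho .
\]
A \emph{cell} is a box obtained by fixing the integer parts of $t_1,t_2,t_3$. Its diameter is $\ell$. Let $\cC$ be the set where all five phases are at distance at least $2/M$ from $\bZ$.

We check (d). The conditions on $t_1$ and $t_5$ fail for a proportion $4/M$ of each period. Along an admissible curve $s$ is constant, and across $M$ consecutive slabs $c$ varies by at most $(M\ell')^\theta=\ell/M$. Meanwhile $i/M$ runs through all the multiples of $1/M$ modulo $1$. So the conditions on $t_2,t_3,t_4$ hold throughout all but a bounded number of these $M$ slabs. This proves (d).

\smallskip\noindent\emph{The new function.}
Call a cell \emph{active} if $\Psi$ is not arithmetic of height at most $Y$ on it. The zero function is arithmetic with data $(A,0)$, so active cells meet $V^+$ and lie in the interior of $U$.

Let $g=\lambda_cc+\Psi$, and let $Q$ be an active cell with center $x_Q$. By Lemma \ref{l-lattice}, with $\delta=\rho^2$ and $\delta'=1$, choose $B,q^1,q^2\in A+2\cO$ such that $B_c$, $q^1_c$ and $q^2_c$ are within $\rho^2$ of $\partial_cg(x_Q)$, $\rho\,\partial_sg(x_Q)$ and $\rho\,\partial_ug(x_Q)$, respectively. Then choose $q^0$ in the same way, so that the affine function
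\[
L_Q=B_c\,c+q^0_c+q^1_c\,t_4+q^2_c\,t_5
\]
is within $\rho^2$ of $g$ at $x_Q$. The four vectors have norm at most $C\rho^{-2}$, and $|q^1_c|,|q^2_c|\le2M\rho$.

Let $\xi:\bR\to[0,1]$ be smooth and $1$-periodic, equal to $0$ near $\bZ$ and to $1$ at distance at least $1/M$ from $\bZ$, with $\|\xi\|_n\le CM^n$ for $n\le d+1$. Put $\omega(t)=\xi(t)(t-\lfloor t\rfloor)$. Let $\xi_Q$ be equal to $\xi(t_1)\xi(t_2)\xi(t_3)$ on $Q$ and to $0$ elsewhere. Summing over the active cells, each with its own coefficients, define
\[
\Delta^0=\sum_Q\xi_Q\,(L_Q-g),\quad
\Delta^s=-\sum_Q\xi_Q\,q^1_c\,\omega(t_4),\quad
\Delta^u=-\sum_Q\xi_Q\,q^2_c\,\omega(t_5),
\]
and $\Psi'=\Psi+\Delta^0+\Delta^s+\Delta^u$. Item (b) holds because only active cells are changed.

Let $x\in\cC$. On $B(x,\rho/M)$ all the phases stay at distance at least $1/M$ from $\bZ$, and so this ball lies in one cell. If the cell is not active, then $\Psi'=\Psi$ is arithmetic there, with height at most $Y$. If it is active, then on the ball
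\[
\lambda_cc+\Psi'=B_c\,c+q_c,\qquad q=q^0+\lfloor t_4\rfloor q^1+\lfloor t_5\rfloor q^2\in\Gamma .
\]
Here $q$ is constant on the ball, and the height is at most $C\rho^{-3}$. This gives (c) for $N$ large.

\smallskip\noindent\emph{The new triple.}
On an active cell, $L_Q-g$ is bounded by $CM\ell^2$, its first derivatives by $CM\ell$, and its derivatives of orders $2$ to $d+1$ by $CM$. The Leibniz rule gives $\|\Delta^0\|_n\le CM\ell^2(M/\ell')^n$ for $n\le d+1$. By interpolation,
\[
\|\Delta^0\|_r\le CM\ell^2(M/\ell')^r\le CM^7\ell^{\,2-r/\theta}.
\]
The exponent $2-r/\theta$ is positive by \eqref{e-constants}.

Let $(\Psi+\Delta^0,v,\psi^\circ)$ be the triple determined by its first two entries. Then
\[
\psi^\circ-\psi=\Big[\Delta^0\int_0^1(1+\partial_cv)\circ f_{\Psi+t\Delta^0}\,dt\Big]\circ H_v^{-1}.
\]
So $\|\psi^\circ-\psi\|_r\le M^C\|\Delta^0\|_r$ as soon as $\|\Delta^0\|_r\le1$, with $C$ independent of $a$. We fix $a$ so large that this triple is within $M^{-2}$ of $(\Psi,v,\psi)$.

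There is now a power $K$ of $M$, with exponent independent of $a'$, which bounds $\|\Psi+\Delta^0\|_{d+1}$ and $\|v\|_{d+1}$, and for which $\Delta^s$ and $\Delta^u$ satisfy \eqref{e-types}. Fix $a'$ so large that $m\ge C_1\log K$, $\rho\le\ell'$ and $\rho^\kappa\le M^{-2}$. Lemma \ref{l-smoothing}, applied to $(\Psi+\Delta^0,v,\psi^\circ)$, provides $v'$ and $\psi'$. Item (a) follows for $N$ large.
\end{proof}

\subsection{Passing to the limit}

\begin{proposition}\label{p-limit}
There are $\Psi,v,\psi,Z,\zeta$, defined for all large $T$, which satisfy {\rm(H1)}, {\rm(H2)} and {\rm(H3)}.
\end{proposition}

\begin{proof}
Put $Z=C_0T^{d+2}e^T$. By Lemma \ref{l-lattice} there is $B^0\in A+2\cO$ with
\[
|B^0_c-\lambda_c|\le T^{-d-2},\qquad |B^0_u|\le e^{-T},\qquad |B^0_s|\le Z .
\]
The thickness of $V$ is a fixed multiple of $1/T$. So there is a smooth function $\xi_0$, equal to $1$ on $(1+\eta/3)V$ and to $0$ outside $(1+2\eta/3)V$, with $\|\xi_0\|_{d+1}\le CT^{d+1}$. We start from the triple $(\Psi_0,0,\Psi_0)$, where
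\[
\Psi_0=(B^0_c-\lambda_c)\,c\,\xi_0,\qquad \|\Psi_0\|_{d+1}\le C/T .
\]

Let $M_0=T^2$, $M_{k+1}=M_k^N$ and $Y_k=\max\{Z,M_k\}$. Applying Lemma \ref{l-step} to $(\Psi_k,v_k,\psi_k)$ with $M=M_k$ and $Y=Y_k$, we obtain $(\Psi_{k+1},v_{k+1},\psi_{k+1})$ and a set $\cC_k$.

We must check that the hypotheses of the lemma persist. By (a), the bounds on the $C^{d+1}$ norms are inherited, and all the triples have norm at most $C/T$. The condition on supports follows from the next observation. Suppose that $\Psi_k$ is arithmetic of height at most $Y_k$ on $B(x,1/M_k)$. By (b) and induction, for $n>k$,
\begin{equation}\label{e-persist}
\Psi_n=\Psi_k\quad\text{on the ball about $x$ of radius }\ \frac1{M_k}-\sum_{i=k}^{n-1}M_i^{-2}>0 .
\end{equation}
For $k=0$ this applies to every $x\notin V^+$, with data $(A,0)$. So each $\Psi_n$ is supported in $V^+$, and the induction goes on. It also applies to every $x\in V$, with data $(B^0,0)$.

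By (a), the triples converge to functions $(\Psi,v,\psi)$ with $|\Psi|_*+|v|_*+\|\psi\|_r\le C/T$. The conjugacy equation passes to the limit, so (H1) holds.

For $x\in\cD$, let $k(x)$ be the least $k\geq0$ such that $x\in\cC_k$. Set $\zeta(x)=0$ if $k(x)=0$, set $\zeta(x)=\log M_{k(x)+1}$ if $k(x)\geq1$, and set $\zeta(x)=\infty$ if there is no such $k$. If $\zeta(x)<\infty$, then by (c) and \eqref{e-persist} the function $\Psi$ is arithmetic at $x$, with height at most $Y_{k(x)+1}$. This is at most $Ze^{\zeta(x)}$, because $M_1\le Z$ for large $T$. On $V$ and outside $V^+$ we use instead the data $(B^0,0)$ and $(A,0)$. This proves (H2).

An admissible curve over a unit interval meets a bounded number of translates of $\cD$, and translates of admissible curves are admissible. So by (d), the mean value in (H3) is at most
\[
C\sum_{k\ge1}\frac{\log M_{k+1}}{M_{k-1}}=CN^2\sum_{k\ge0}\frac{\log M_k}{M_k},
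\]
with $C$ independent of $T$. This tends to zero as $T\to\infty$.
\end{proof}

\subsection{The supports are full}

The first item below is weaker than the minimality announced in \cite{ACW25}; see also \cite{CP26}. We include a short proof for our maps. Like the $s$-transversality of \cite{ACW25}, it exploits strong unstable leaves that cross each other after projection along stable leaves.

\begin{proposition}\label{p-support}
Let $f=f_\psi$ with $\|\psi\|_r$ small.
\begin{enumerate}
\item The only nonempty compact set invariant under $f$ and $\varphi$ is $\bT^3$.
\item If $E^s$ and $E^u$ are jointly integrable, then $\varphi$ is uniquely ergodic.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in $\bR^3$. For $p\in\Gamma$, the stable manifold of $\varphi_{t-p_u}(x)+p$ meets the center line of $\varphi_t(x)$ in exactly one point. Write this point as $\varphi_t(x)+D_p(x,t)e_c$. The function $D_p$ is continuous, and it is periodic in $x$.

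Let $\beta(t)$ be the center coordinate of $\Pi(\varphi_tx)$. Then $D_p(x,t)$ has the sign of $\beta(t-p_u)+p_c-\beta(t)$. Suppose that no function $D_p(x,\cdot)$ takes both signs. The pairs $(p_c,p_u)$ are dense in $\bR^2$, so $\beta(t-a)-\beta(t)$ is independent of $t$ for each $a$. Hence $\beta$ is affine, and $\Pi$ sends the orbit of $x$ to a line.

If $E^s$ and $E^u$ are jointly integrable, each $D_p(x,\cdot)$ vanishes everywhere or nowhere. So all orbits are sent to lines. Their slopes are uniformly bounded, and $A^{-1}$ multiplies them by $\lambda_u/\lambda_c$, so they are zero. Thus $\Pi$ conjugates $\varphi$ to the linear flow along $e_u$, which proves (2).

Now let $\Lambda$ be a set as in (1). If $\Pi$ sends some orbit in $\Lambda$ to a line, then by iterating $A$ we find a line parallel to $e_u$ in $\Pi(\Lambda)$, and so $\Lambda=\bT^3$. Otherwise, by compactness, there is $L$ such that every $x\in\Lambda$ admits $p\in\Gamma$ with
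\begin{equation}\label{e-cross}
|p|\le L\quad\text{and}\quad D_p(x,[-L,L])\supset[-1/L,1/L].
\end{equation}

We need two distortion estimates. First, $J>1$ is H\"older continuous. So if $I$ is a center interval and $|f^nI|$ is bounded, the derivative of $f^n$ along $I$ varies by a factor at most $\exp(C|f^nI|^{r-1})$.

Second, the lengths of $f^{-n}I$ and $f^{-n}\varphi_tI=\varphi_{t\lambda_u^{-n}}f^{-n}I$ differ by at most $C|t|\lambda_u^{-n}$, so their ratio tends to $1$. Applying the first estimate to both intervals, we see that $\varphi_t$ is differentiable along center lines, with derivative
\[
\prod_{k\ge1}J(f^{-k}\varphi_tx)/J(f^{-k}x).
\]
This derivative is positive and continuous in $(t,x)$.

\begin{claim}
For all $n\ge0$ and $\delta>0$ there are points $z_0<\dots<z_n$ of $\Lambda$, in a center interval of length $\delta$, such that the ratio of any two of the gaps $|z_{i+1}-z_i|$ is at most $1+\delta$.
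\end{claim}

The case $n=0$ is trivial. Assume the claim for $n$, and take a configuration associated with a very small $\delta'$. By \eqref{e-cross} there are $p$ and $|t|\le L$ such that $D_p(z_n,t)=|\varphi_tz_n-\varphi_tz_{n-1}|$. If $n=0$, we ask instead that $D_p(z_0,t)=\delta'$.

Add the point $z=\varphi_tz_n+D_p(z_n,t)e_c$ to $\varphi_tz_0,\dots,\varphi_tz_n$. By the second distortion estimate, as $\delta'\to0$ the diameter of these $n+2$ points tends to $0$ and the ratios of their gaps tend to $1$.

Fix $\delta''>0$ and apply $f$ until the diameter first exceeds $\delta''$. The number of iterates tends to infinity as $\delta'\to0$. Since $z$ lies at bounded distance from $\Lambda$ along a stable manifold, the distance from its image to $\Lambda$ tends to zero. In the limit we obtain $n+2$ distinct points of $\Lambda$ on a center line. Their diameter is at most $2\lambda_c\delta''$, and the ratios of their gaps are at most $\exp(C(\delta'')^{r-1})$. Taking $\delta''$ small proves the claim for $n+1$.

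Finally, take the configurations of the claim for $\delta=1$, and iterate each until its diameter first exceeds $1$. The gaps are then at most $C/n$. Letting $n\to\infty$, we find a center interval in $\Lambda$. Its iterates are arbitrarily long and the center foliation is minimal, so $\Lambda=\bT^3$.
\end{proof}

\subsection{Proof of Theorem \ref{t-main}}

Take $\Psi,v,\psi$ from Proposition \ref{p-limit}, and let $f=f_\psi$. For large $T$, this is an Anosov diffeomorphism in the given $C^r$ neighborhood of $A$. Proposition \ref{p-criterion} provides ergodic, $\varphi$-invariant measures $\mu_j$ carried by the pairwise disjoint sets $H_v(\cS_j)$. They are therefore distinct, and item (3) holds. Item (1) follows from Lemma \ref{l-ustate}.

By Proposition \ref{p-support}, each $\mu_j$ has full support, and $E^s$ and $E^u$ are not jointly integrable.

The set $H_v(\cS_j)$ meets each center line in a countable set. So it has zero area in each unstable plane, and $\mu_j$ is not SRB. The set $\Pi(H_v(\cS_j))$ also meets each center line in a countable set. Theorem \ref{t-VY}, applied to $\Pi_*\mu_j$, gives $h_{\mu_j}(f)\le\chi_u$. On the other hand, $h_{\mu_j}(f)\ge h^u_{\mu_j}(f)=\chi_u$. This proves item (2). \qed

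\section{Examples with regularity close to two}\label{s-examples}

The automorphism studied in \cite{GMK19} is
\[
\begin{pmatrix}2&1&0\\1&2&1\\0&1&1\end{pmatrix},
\]
with eigenvalues close to $0.198$, $1.555$ and $3.247$. Theorem \ref{t-main} applies to it for all $1<r\le1.45$. To approach $r=2$, we make the entropy gap small compared with the entropies.

\begin{proof}[Proof of Corollary \ref{c-main}]
For $k\ge3$, let $A_k\in SL(3,\bZ)$ be the companion matrix of
\[
P_k(x)=x(x-2)(x-k)-1 .
\]
This polynomial is negative at $0$, $2$ and $k$, and positive at $1$ and $k+1$. So its roots satisfy $0<\lambda_s<1<\lambda_c<2<k<\lambda_u$. Hence
\[
\frac{2h^u(A_k)}{h^s(A_k)}=\frac{2\log\lambda_u}{\log\lambda_u+\log\lambda_c}>\frac{2\log k}{\log k+\log2}.
\]
This exceeds $r$ for large $k$, and Theorem \ref{t-main} applies.
\end{proof}

\begin{remark}
The inequality $r>2h^u(A)/h^s(A)$ is equivalent to $\lambda_s^{r-1}\lambda_u/\lambda_c<1$. This is the usual bunching condition for the stable holonomies of a $C^r$ perturbation of $A$ to be differentiable, a property used in \cite{ALOS22}. For a fixed $A$, we do not decide what happens when $2h^u(A)/h^s(A)\le r<2$. Nor do we decide whether the $u$-MME is unique in class $C^2$.
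\end{remark}

\end{document}
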